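\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{redrule}{Reduction Rule}
\newcommand{\J}{\mathcal{J}}
\newcommand{\loss}{\operatorname{loss}}

\begin{document}

\title{Longest Path on Interval Graphs in Near-Quadratic Time:\\
A Faster Polynomial Fixed-Parameter Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study \textsc{Longest Path} on $n$-vertex interval graphs, parameterized by the number~$k$ of vertices whose deletion leaves a proper interval graph. The problem is known to be solvable in $O(n^4)$ time and, after linear-time preprocessing, in $O(k^9n)$ time. We give a deterministic algorithm that, after linear-time preprocessing, finds a longest path in
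\[
O\bigl(n+k\cdot\min\{n,k^3\}\cdot\log k\bigr)
\]
time. This bound is both $O(kn\log k)$ and $O(n+k^4\log k)$. In particular, a longest path of an arbitrary interval graph can be found in $O(n^2\log n)$ time. The algorithm eliminates the vertices from left to right. Each elimination amounts to a min-plus product of two sparse Monge matrices, and all but $O(k)$ eliminations take constant amortized time.
\end{abstract}

\section{Introduction}

A polynomial running time of high degree raises the question of which instances actually need it. Giannopoulou, Mertzios, and Niedermeier~\cite{GMN} proposed to answer this question with parameterized algorithms, under the name ``FPT inside~P''. Their main example is \textsc{Longest Path on Interval Graphs}. Every connected proper interval graph has a Hamiltonian path~\cite{Ber}, so a natural parameter is the size~$k$ of a smallest vertex set whose deletion leaves a proper interval graph. Their main theorem states that, after $O(n+m)$ preprocessing time on a graph with $n$~vertices and $m$~edges, a longest path can be found in $O(k^9n)$ time.

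This beats the unparameterized $O(n^4)$ bound only when $k=o(n^{1/3})$. In this paper we give a single algorithm that improves on both bounds.

\medskip\noindent\textbf{Related work.}
Uehara and Uno~\cite{UU} asked whether \textsc{Longest Path} is polynomial on interval graphs. Ioannidou, Mertzios, and Nikolopoulos~\cite{IMN} answered this with an $O(n^4)$-time dynamic program. Polynomial algorithms followed for cocomparability graphs~\cite{MC} and circular-arc graphs~\cite{MB}. To our knowledge, the bounds of~\cite{IMN} and~\cite{GMN} are still the best ones for interval graphs. Both algorithms rest on normal paths, which traverse the intervals essentially from left to right and go back to work on Hamiltonicity~\cite{Dam,Kei}.

Counting the intervals that lie inside a window yields a Monge matrix. Tiskin~\cite{Tis} showed how to multiply unit-Monge matrices in near-linear time and applied this to cliques in circle graphs. Such products have recently been used for cliques in circular-arc graphs as well~\cite{MPS}. We use the extension of Tiskin's algorithm due to Gawrychowski, Gorbachev, and Kociumaka~\cite{GGK}.

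\medskip\noindent\textbf{Our contribution.}
We replace the $O(k^9n)$ bound by $O(n+k\min\{n,k^3\}\log k)$; see Theorem~\ref{thm:main}. The dependence on~$k$ in front of~$n$ thus drops from $k^9$ to $k\log k$, and the running time is linear whenever $k^4\log k=O(n)$. Since $k\le n$, we also obtain an $O(n^2\log n)$-time algorithm for all interval graphs. The method extends to vertex weights.

In Section~\ref{sec:red} we describe a path by the points at which consecutive intervals meet. An interval then plays two roles: it contributes its weight if it contains one of the points, and it may link two consecutive points. Our main reduction removes the interval with the leftmost right endpoint. It compensates exactly for the lost link by rearranging a family of \emph{segments}, which carry weight but cannot link. After $n$ such steps no links remain, and it suffices to find one point that lies in the most segments. In Section~\ref{sec:hard} we prove that at most $7k$ steps require real work. In Section~\ref{sec:alg} we implement each of them by one Monge product and recover the path. Section~\ref{sec:out} lists open questions.

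Our routes are a variant of normal paths. From~\cite{GMN} we take the approximation of~$k$ and two ideas: cutting the line at the endpoints of the deletion set, and adjusting the representation so that nested intervals indicate claws. The elimination rule and the bound on the number of expensive steps are the new ingredients.

\medskip\noindent\textbf{Notation.}
Let $G=(V,E)$ be an interval graph with $n$ vertices and $m$ edges. It comes with a representation by intervals $I_v=[l_v,r_v]$ whose $2n$ endpoints are the integers $1,\dots,2n$. Such a representation can be computed in $O(n+m)$ time~\cite{BL}. These integers are called \emph{points}, and $\infty$ stands for $2n+1$. The vertices are ordered $v_1,\dots,v_n$ by their right endpoints. Each vertex has a positive integer weight $w(v)$, and $W$ is the total weight. For \textsc{Longest Path} all weights are~$1$. Arithmetic on weights takes unit time, and $\log x$ means $\log_2(x+2)$.

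A set $D\subseteq V$ is a \emph{proper interval deletion set} if $G\setminus D$ is a proper interval graph. In that case $G\setminus D$ has no induced \emph{claw} $K_{1,3}$~\cite{Rob}. The minimum size of such a set is denoted by~$k$.

A matrix $M$ is \emph{Monge} if $M(s,t')+M(s',t)-M(s,t)-M(s',t')\ge0$ whenever $s\le s'$ and $t\le t'$. Its \emph{core} lists, with their positions, the nonzero values of this expression for consecutive rows $s,s'$ and consecutive columns $t,t'$. The \emph{condensed representation} of $M$ consists of its core, its first row, and its first column. Any one row or column can be recovered from it in linear time. The \emph{min-plus product} of $M_1$ and $M_2$ has the entries $\min_p\{M_1(s,p)+M_2(p,t)\}$.

\begin{theorem}[\cite{GGK}]\label{thm:ggk}
Let $M_1,M_2$ be Monge matrices with at most $x$ rows and columns each and with $y$ core entries altogether. Their min-plus product is Monge and has at most $2y$ core entries. Given the condensed representations of $M_1$ and $M_2$, that of the product can be computed deterministically in $O(x+y\log y)$ time.
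\end{theorem}

\section{Data reductions on interval graphs}\label{sec:red}

In this section we first restate the problem in terms of points (Section~\ref{sec:routes}). We then give two data reductions. The first is applied once and discards components that no optimal path needs (Section~\ref{sec:first}). The second eliminates a single vertex and will be applied to every remaining vertex in turn (Section~\ref{sec:second}).

\subsection{Routes}\label{sec:routes}

\begin{definition}
Let $A\subseteq V$. A \emph{route in $A$} is a sequence $(p_0,u_1,p_1,\dots,u_\ell,p_\ell)$ with $\ell\ge0$, where $p_0\le\dots\le p_\ell$ are points and $u_1,\dots,u_\ell$ are distinct vertices of $A$ with $p_{j-1},p_j\in I_{u_j}$. The vertices $u_j$ are its \emph{links}. The route \emph{hits} an interval (or its vertex) if the interval contains one of its points, and \emph{misses} it otherwise.
\end{definition}

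\begin{lemma}\label{lem:route}
The vertices hit by a route in $V$ form the vertex set of a path, which can be computed in $O(n)$ time. Conversely, for every path there is a route in $V$ that hits all its vertices.
\end{lemma}

\begin{proof}
Assign every hit vertex that is not a link to one index $j$ such that its interval contains $p_j$. One scan of the line suffices for this. List the vertices assigned to~$0$, then $u_1$, then the vertices assigned to~$1$, then $u_2$, and so on. Consecutive vertices of this list share a point, so the list is a path.

Conversely, let $(x_1,\dots,x_f)$ be a path. The case $f=1$ is trivial. Otherwise choose a point $y_j\in I_{x_j}\cap I_{x_{j+1}}$ for each $j<f$, and let $p_0<\dots<p_\ell$ be the distinct chosen points. Every $I_{x_j}$ contains one of them. Call the intervals $[p_{j-1},p_j]$ gaps. Any $g$ gaps split the points into $g+1$ blocks. The sequence $y_1,\dots,y_{f-1}$ visits every block, so it changes blocks at least $g$ times. If $y_{j-1}$ and $y_j$ lie in different blocks, then $I_{x_j}$ contains one of the $g$ gaps. By Hall's theorem, the gaps can be matched to distinct vertices whose intervals contain them. These vertices serve as the links.
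\end{proof}

\begin{definition}
A \emph{segment} is an interval $[a,b]$ with points $a\le b$. A \emph{state} $(A,\J)$ consists of a set $A\subseteq V$ and a multiset $\J$ of segments such that $b<r_u$ for all $[a,b]\in\J$ and $u\in A$. The \emph{loss} of a route in $A$ is the number of segments it misses plus the weight of the vertices of $A$ it misses. A route of minimum loss is \emph{optimal}, and its loss is denoted by $\loss(A,\J)$.
\end{definition}

By Lemma~\ref{lem:route}, an optimal route for $(V,\emptyset)$ yields a maximum-weight path. For a multiset $\J$ of segments, let $R$ be the set of its right endpoints, and put
\[
c(s,t)=|\{[a,b]\in\J: s<a,\ b<t\}|,\qquad \Delta(s,b)=c(s,b+1)-c(s,b)
\]
for integers $0\le s,t\le\infty$ and points $b$. Thus $\Delta(s,b)$ counts the segments that end at~$b$ and start after~$s$. For a multiset $\J'$ we write $R'$, $c'$, and $\Delta'$.

\begin{observation}\label{obs:c}
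The function $c(s,t)$ is nonincreasing in~$s$, nondecreasing in~$t$, and zero for $t\le s$. Since $\Delta(s,b)$ is nonincreasing in~$s$, the matrix $c$ is Monge. A route with points $p_0\le\dots\le p_\ell$ misses exactly
\[
c(0,p_0)+c(p_0,p_1)+\dots+c(p_{\ell-1},p_\ell)+c(p_\ell,\infty)
\]
segments.
\end{observation}

\emph{Rounding} $\J$ means increasing the left endpoint $a$ of every segment to the smallest element of $R$ that is at least~$a$. A route is \emph{aligned} if each of its points belongs to $R$ or lies to the right of all of~$R$.

\begin{lemma}\label{lem:round}
Every state has an aligned optimal route. Rounding changes neither the loss of an aligned route nor $\loss(A,\J)$.
\end{lemma}

\begin{proof}
Move every point $p\le\max R$ of a route to the smallest element of $R$ that is at least~$p$. This preserves the order of the points. A segment or an interval of $A$ that contained $p$ also contains the moved point. We therefore obtain an aligned route of no larger loss. Rounding preserves $R$ and the set of elements of $R$ in each segment, which gives the remaining claims.
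\end{proof}

\subsection{The first data reduction}\label{sec:first}

Let $D$ be a proper interval deletion set. The endpoints of its intervals cut the line into $2|D|+1$ open \emph{cells}. A connected component of $G\setminus D$ is \emph{free} if all its intervals lie in one cell.

\begin{redrule}[first data reduction]\label{rule:prune}
In every cell that has more than $|D|+1$ free components, keep $|D|+1$ of largest weight and delete the others. Call the resulting graph $G^{\#}$.
\end{redrule}

\begin{theorem}\label{thm:prune}
The graph $G^{\#}$ can be computed in $O(n)$ time and contains a maximum-weight path of~$G$. The graph $G^{\#}\setminus D$ has at most $2|D|+(2|D|+1)(|D|+1)$ components.
\end{theorem}

\begin{proof}
One scan of the line finds the components and their weights, and linear-time selection in each cell finds those to keep. The components cover pairwise disjoint intervals of the line, so at most $2|D|$ of them are not free. This gives the bound on their number.

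Let $P$ be a maximum-weight path that meets as few deleted components as possible, and suppose that it meets a deleted component~$C$. Since $P$ meets at most $|D|+1$ components of $G\setminus D$, it avoids some kept free component $C'$ in the cell of~$C$. Let $K$ be the set of vertices of $D$ whose intervals contain this cell. Then $K$ is a clique, it is completely joined to $C$ and $C'$, and it contains every neighbor of $C$ outside~$C$.

Replace one maximal subpath of $P$ inside $C$ by a Hamiltonian path of $C'$, which exists by~\cite{Ber}. Delete all other maximal subpaths inside~$C$. The result is a path of no smaller weight that meets fewer deleted components, a contradiction.
\end{proof}

\subsection{The second data reduction}\label{sec:second}

Throughout this subsection $(A,\J)$ is a state, $v$ is the vertex of $A$ with the smallest right endpoint, $I_v=[l,r]$, and $A'=A\setminus\{v\}$. All segments end before~$r$. By the choice of~$v$,
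\begin{equation}\label{eq:right}
\text{if $u\in A'$ and $I_u$ contains a point $p\le r$, then $[p,r]\subseteq I_u$.}
\end{equation}

Using $v$ as a link allows a route to have one more point in~$I_v$. The following matrix measures the effect of that point:
\begin{equation}\label{eq:d}
d(s,t)=\min_{l\le p\le r}\{c(s,p)+c(p,t)\}\qquad(0\le s<l\le t\le r).
\end{equation}
As a min-plus product of Monge matrices, $d$ is Monge. It is nondecreasing in~$t$. No choice $p>t$ is better than $p=t$, so the minimum is attained at some $p\le t$. Moreover, $d(s,t)\le c(s,t)$ and $d(s,l)=c(s,l)$. For $l\le b<r$ put
\[
\mu_b=d(l-1,b+1)-d(l-1,b).
\]

\begin{redrule}[second data reduction]\label{rule:elim}
Replace $(A,\J)$ by $(A',\J')$, where $\J'$ is the multiset of segments given by
\[
\Delta'(s,b)=
\begin{cases}
\Delta(s,b) & \text{if } b<l,\\
d(s,b+1)-d(s,b) & \text{if } l\le b<r \text{ and } s<l,\\
\min\{\Delta(s,b),\mu_b\} & \text{if } l\le b<r \text{ and } s\ge l,\\
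w(v)+c(s,r)-d(s,r) & \text{if } b=r \text{ and } s<l,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{redrule}

Here $[a,b]$ receives the multiplicity $\Delta'(a-1,b)-\Delta'(a,b)$. For this to make sense, $\Delta'(s,b)$ must be nonnegative, nonincreasing in~$s$, and zero for $s\ge b$. For $l\le b<r$ this holds because $d$ is Monge and nondecreasing in~$t$, and $\Delta'(l-1,b)=\mu_b$. For $b=r$ it holds because $c(s,r)-d(s,r)$ is the maximum, over $p\in[l,r]$, of the number of segments that contain $p$ and start after~$s$. In particular, $c'$ is Monge.

As an example, let $w(v)=1$ and let $\J$ consist of three one-point segments $b_1<b_2<b_3$ inside~$I_v$. Then $\J'$ consists of $[b_2,b_2]$, $[b_3,b_3]$, and two copies of~$I_v$. A single point now hits three segments, just as a longest path in a claw has three vertices.

Summing the definition of $\Delta'$ over $b<t$ gives the following.

\begin{observation}\label{obs:sum}
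\leavevmode
\begin{enumerate}
\item If $t\le l$ or $s\ge r$, then $c'(s,t)=c(s,t)$.
\item If $s<l\le t\le r$, then $c'(s,t)=d(s,t)$.
\item If $s<l$ and $t>r$, then $c'(s,t)=c(s,t)+w(v)$. In particular, $|\J'|=|\J|+w(v)$.
\item If $s\ge l$, then $c'(s,t)\le c(s,t)$. If also $t\ge r$, then $c'(s,t)=c'(s,r)$ and $c(s,t)=c(s,r)$.
\end{enumerate}
\end{observation}

The truncation by $\mu_b$ in the rule keeps $c'$ Monge, but it may understate what a route misses. The next lemma shows that moving a point to the right makes up for this. For $l\le p\le r$ put $\phi(p)=d(0,p)=c'(0,p)$.

\begin{lemma}\label{lem:shift}
Let $l\le q\le t\le r$, and let $p$ minimize $\phi(p)+c(p,t)$ over $q\le p\le t$. Then, for every $s$ with $0\le s\le q$,
\[
c'(s,p)+c(p,t)\le c'(s,q)+c'(q,t).
\]
\end{lemma}

\begin{proof}
For $q\le b\le r$ let $\psi(b)=\min_{q\le y\le b}\{\phi(y)+c(y,b)\}$. We claim that
\begin{equation}\label{eq:psi}
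\psi(b+1)-\psi(b)\le\min\{\Delta(q,b),\mu_b\}=\Delta'(q,b)\qquad(q\le b<r).
\end{equation}
Let $y$ attain $\psi(b)$. Using $y$ also for $\psi(b+1)$ gives
\[
\psi(b+1)-\psi(b)\le\Delta(y,b)\le\Delta(q,b).
\]
To compare with $\mu_b$, let $x\in[l,b+1]$ attain the minimum in $d(l-1,b+1)$.

Suppose that $x\le y$. Using $x$ also for $d(l-1,b)$ gives $\mu_b\ge\Delta(x,b)\ge\Delta(y,b)$, as required.

Suppose that $x>y$. Let $e\in[l,r]$ attain the minimum in $\phi(y)=d(0,y)$. Using $e$ also for $\phi(x)$, and then the Monge property of~$c$, we get
\[
\phi(x)-\phi(y)\le c(e,x)-c(e,y)\le c(l-1,x)-c(l-1,y).
\]
Since $q\le x\le b+1$, it follows that
\begin{align*}
\psi(b+1)-\psi(b)&\le\phi(x)+c(x,b+1)-\phi(y)-c(y,b)\\
&\le\bigl(c(l-1,x)+c(x,b+1)\bigr)-\bigl(c(l-1,y)+c(y,b)\bigr)\\
&\le d(l-1,b+1)-d(l-1,b)=\mu_b.
\end{align*}
This proves~\eqref{eq:psi}.

Summing~\eqref{eq:psi} over $q\le b<t$ and using $\psi(q)=\phi(q)$ yields $\phi(p)+c(p,t)\le\phi(q)+c'(q,t)$. The Monge property of $c'$ gives $c'(s,p)-c'(s,q)\le\phi(p)-\phi(q)$. Adding these two inequalities completes the proof.
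\end{proof}

We can now prove that Reduction Rule~\ref{rule:elim} is correct.

\begin{theorem}\label{thm:elim}
$\loss(A',\J')=\loss(A,\J)$.
\end{theorem}

\begin{proof}
We count missed segments by the sum in Observation~\ref{obs:c}, and we compare its terms by Observation~\ref{obs:sum}.

A route that misses $I_v$ does not use $v$ as a link, so it is a route in both $A$ and~$A'$. Exactly one of its terms has $s<l$ and $t>r$. This term grows by $w(v)$, and all others are unchanged. The route therefore has the same loss in both states.

Now consider a route that hits $I_v$, and let $q_1\le\dots\le q_g$ be its points in~$I_v$. Let $q_0$ be the preceding point, or $0$ if there is none. Let $q_{g+1}$ be the following point, or $\infty$ if there is none. The terms before $q_0$ and after $q_{g+1}$ are the same in both states.

\emph{From $(A,\J)$ to $(A',\J')$.} If $v$ is not a link, then we keep the route, and no term increases. Otherwise $v$ links $q_j$ to $q_{j+1}$ for some $1\le j<g$. Let $u_i$ be the link preceding~$q_i$. We replace the part
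\[
u_1,q_1,u_2,q_2,\dots,u_j,q_j,v,q_{j+1}\qquad\text{by}\qquad u_1,q_2,u_2,q_3,\dots,u_j,q_{j+1},
\]
where $u_1$ is absent if $q_0=0$. By~\eqref{eq:right} the result is a route in $A'$, and every vertex of $A'$ that was hit at $q_1$ is hit at~$q_2$. We have
\[
c'(q_0,q_2)=d(q_0,q_2)\le c(q_0,q_1)+c(q_1,q_2),
\]
and no other term increases. Hence the loss does not increase.

\emph{From $(A',\J')$ to $(A,\J)$.} Put $p_{g+1}=r$. For $j=g,\dots,1$, choose $p_j\in[q_j,p_{j+1}]$ minimizing $\phi(p_j)+c(p_j,p_{j+1})$. Then choose $p_0\in[l,p_1]$ with $c(q_0,p_0)+c(p_0,p_1)=d(q_0,p_1)$. Replace $q_1$ by $p_0,v,p_1$, and replace $q_j$ by $p_j$ for $2\le j\le g$. By~\eqref{eq:right} the old links remain valid and every vertex of $A'$ that was hit is still hit. So we obtain a route in $A$, and it hits~$v$.

Lemma~\ref{lem:shift} gives
\[
c'(q_{j-1},p_j)+c(p_j,p_{j+1})\le c'(q_{j-1},q_j)+c'(q_j,p_{j+1})\qquad(1\le j\le g).
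\]
We add these inequalities and cancel the terms $c'(q_j,p_{j+1})$ with $1\le j<g$. Since $c'(q_0,p_1)=d(q_0,p_1)$, this leaves
\[
c(q_0,p_0)+\sum_{j=1}^{g}c(p_{j-1},p_j)+c(p_g,r)\le\sum_{j=1}^{g}c'(q_{j-1},q_j)+c'(q_g,r).
\]
By Observation~\ref{obs:sum}(4) we may replace $r$ by $q_{g+1}$ on both sides. Hence the loss again does not increase.
\end{proof}

The last lemma of this section describes how the rule changes the endpoints of the segments. Let $\beta$ be the smallest element of $R\cup\{r\}$ that is at least~$l$. A segment $[a,b]$ is \emph{long} if $a<b$.

\begin{lemma}\label{lem:ends}
\leavevmode
\begin{enumerate}
\item For $b<r$ and all $s$ we have $\Delta'(s,b)\le\Delta(s,b)$. Hence $r\in R'\subseteq R\cup\{r\}$.
\item For $l\le b<r$ and all $s$ we have $\Delta'(s,b)\le\Delta(\beta,b)$.
\item Every long segment of $\J'$ starts at $l$ or at the left endpoint of a long segment of~$\J$.
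\item If no segment of $\J$ starts after $\beta$, then $\J'$ arises by replacing every segment $[a,b]$ with $b\ge l$ by $[\min\{a,l\},r]$ and adding $w(v)$ copies of $[l,r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2). Let $s<l\le b<r$. The function $c(s,\cdot)$ is constant on $[l,\beta]$, so the minimum in $d(s,b)$ is attained at some $x\in[\beta,r]$. Using $x$ also for $d(s,b+1)$ gives
\[
\Delta'(s,b)\le\Delta(x,b)\le\Delta(\beta,b)\le\Delta(s,b).
\]
For $s\ge l$ we have $\Delta'(s,b)\le\Delta(s,b)$ by definition, and $\Delta'(s,b)\le\Delta'(l-1,b)\le\Delta(\beta,b)$. For $b<l$ nothing changes. Finally, $r\in R'$ because $w(v)>0$.

(3). Let $[a,b]\in\J'$ be long, with $a\ne l$. If $b<l$ or $a>l$, then the definition of $\Delta'$ shows that $[a,b]\in\J$. So let $a<l\le b$, and suppose that no long segment of $\J$ starts at~$a$. Then $c(a-1,p)-c(a,p)$ has the same value for all $p\in[l,r]$, and $d(a-1,t)-d(a,t)$ has this value for all $t\in[l,r]$. Thus $\Delta'(a-1,b)=\Delta'(a,b)$, a contradiction.

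(4). By (2), no segment of $\J'$ ends in $[l,r)$. Hence $d(s,r)=d(s,l)=c(s,l)$ for $s<l$, and so $\Delta'(s,r)=w(v)+c(s,r)-c(s,l)$. This is the multiset described.
\end{proof}

\section{Easy and hard vertices}\label{sec:hard}

In this section we apply Reduction Rule~\ref{rule:elim} to all vertices and bound the work involved. Put $A_i=\{v_{i+1},\dots,v_n\}$ and $\J_0=\emptyset$. In \emph{step~$i$} we apply the rule to $(A_{i-1},\J_{i-1})$ and round the result. This gives the state $(A_i,\J_i)$, and we write $R_i$ for the set of right endpoints of~$\J_i$. By Lemma~\ref{lem:round} and Theorem~\ref{thm:elim}, all these states have the same minimum loss.

A vertex $u$ is \emph{alive} at step~$i$ if $r_u\in R_{i-1}$. By Lemma~\ref{lem:ends}(1), a vertex becomes alive right after its own step, and once it ceases to be alive it never becomes alive again.

\begin{definition}
For $v=v_i$, let $z(v)$ be the first vertex that is alive at step~$i$ and has its right endpoint after $l_v$, if there is one. The vertex $v$ is \emph{hard} if $z(v)$ exists and some vertex $u$ alive at step~$i$ satisfies $l_u>r_{z(v)}$. Otherwise $v$ is \emph{easy}. We write $h$ for the number of hard vertices and put $N=\max_i|R_i|$.
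\end{definition}

Note that $\beta=r_{z(v)}$ in the step of $v$ if $z(v)$ exists, and $\beta=r_v$ otherwise.

\begin{lemma}\label{lem:alive}
\leavevmode
\begin{enumerate}
\item Every segment of $\J_i$ that ends at $r_u$ contains $R_i\cap I_u$.
\item If $u$ is alive both before and after the step of $v$, and $r_u>l_v$, then $l_u>r_{z(v)}$, and so $v$ is hard. In particular, $z(v)$ is not alive after this step.
\item If $v$ is easy, then the hypothesis of Lemma~\ref{lem:ends}(4) holds in its step.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The claim says that no segment ending at $r_u$ starts after a point $s\in R_i\cap I_u$. Rounding does not affect this property, so we check it before rounding, by induction on~$i$. For $u=v_i$ it holds because $\Delta'(s,r)=0$ for $s\ge l$. For an earlier vertex $u$ we have $s\in R_{i-1}$, and the claim follows from the induction hypothesis and Lemma~\ref{lem:ends}(1).

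(2). We have $\beta=r_{z(v)}\le r_u$. If $l_u<\beta$, then $\Delta(\beta,r_u)=0$ by~(1). By Lemma~\ref{lem:ends}(2), $u$ is then not alive after the step.

(3). If $z(v)$ does not exist, then all segments end before~$l_v$. Otherwise every alive vertex $u$ with $r_u\ge\beta$ has $\beta\in I_u$. By~(1), no segment starts after~$\beta$.
\end{proof}

\subsection{The number of hard vertices}

Call the representation \emph{tidy} if, whenever $I_u\subsetneq I_v$, some left endpoint lies in $(r_u,r_v)$. Any representation can be made tidy in $O(n)$ time without changing the graph. To do so, take every maximal run of consecutive right endpoints and reorder it according to the corresponding left endpoints. One scan over the left endpoints does this for all runs at once. Afterwards, two nested intervals end in different runs.

\begin{theorem}\label{thm:hard}
If the representation is tidy and $D$ is any proper interval deletion set, then $h\le7|D|$.
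\end{theorem}

\begin{proof}
Let $U=V\setminus D$. For $v\in U$, let $v^-$ be the preceding vertex of $U$, if there is one. Call a hard vertex $v\in U$ \emph{charged} if $z(v)\in D$, or if $v^-$ exists and $(r_{v^-},r_v)$ contains the left endpoint of a vertex of~$D$. Call the other hard vertices of $U$ \emph{uncharged}. The map $z$ is injective by Lemma~\ref{lem:alive}(2), and the ranges $(r_{v^-},r_v)$ are pairwise disjoint. So at most $2|D|$ vertices are charged.

Let $v$ be uncharged and let $z=z(v)$. Since $z\in U$, the vertex $v^-$ exists. We claim that
\begin{equation}\label{eq:claim}
v^-\text{ is hard}\qquad\text{and}\qquad r_{z(v^-)}<l_z<r_z<r_{v^-}.
\end{equation}

Suppose first that $z=v^-$. As $v$ is hard, some vertex $u$ satisfies $r_{v^-}<l_u<r_u<r_v$. Then $u\in D$ by the definition of $v^-$, so $v$ is charged, a contradiction. Hence $r_z<r_{v^-}$.

Suppose next that $r_z<l_{v^-}$. Since $l_v<r_z$, we have $I_{v^-}\subsetneq I_v$. By tidiness, some vertex $x$ has $l_x\in(r_{v^-},r_v)$, and $x\in U$ because $v$ is uncharged. Then $v$ is the center of a claw in $G[U]$ with leaves $z$, $v^-$, and $x$, a contradiction.

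Thus $l_{v^-}<r_z<r_{v^-}$. The vertex $z$ precedes $v^-$ and is alive at the step of $v$, so it is alive both before and after the step of~$v^-$. Lemma~\ref{lem:alive}(2) now gives~\eqref{eq:claim}.

Suppose that three consecutive vertices $x_1,x_2,x_3$ of $U$ are all uncharged, and put $z_j=z(x_j)\in U$. By~\eqref{eq:claim} we have $r_{z_3}<r_{x_2}$, and hence $r_{z_3}\le r_{x_1}$. Applying~\eqref{eq:claim} to $x_2$ and $x_3$ gives
\[
l_{x_1}<r_{z_1}<l_{z_2}<r_{z_2}<l_{z_3}<r_{z_3}\le r_{x_1}.
\]
So $x_1$ is the center of a claw in $G[U]$ with leaves $z_1,z_2,z_3$, which is impossible.

Therefore every maximal block of uncharged vertices that are consecutive in $U$ has size at most two. By~\eqref{eq:claim}, the vertex of $U$ preceding such a block is hard, and thus charged. It follows that at most $4|D|$ vertices are uncharged. Counting also the vertices of $D$, we get $h\le|D|+2|D|+4|D|$.
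\end{proof}

\subsection{The number of segments}

\begin{lemma}\label{lem:N}
If the representation is tidy, $D$ is a proper interval deletion set, and $G\setminus D$ has $\gamma$ components, then $N\le\gamma+2|D|$.
\end{lemma}

\begin{proof}
Call a vertex $y$ \emph{initial} if no right endpoint lies in $(l_y,r_y)$. If $v_i$ is not initial, then $r_{v_{i-1}}>l_{v_i}$. Since $v_{i-1}$ is alive at step~$i$, the vertex $z(v_i)$ exists, and $|R_i|\le|R_{i-1}|$ by Lemma~\ref{lem:alive}(2). As every step adds only one right endpoint, $N$ is at most the number of initial vertices.

At most $|D|+\gamma$ initial vertices belong to $D$ or are the first vertex of a component of $G\setminus D$. Let $y$ be any other initial vertex, and let $C$ be its component. Some vertex of $C$ ends before~$l_y$. By connectivity, there are adjacent vertices $z,v\in C$ with $r_z<l_y<r_v$. Then $l_v<l_y$, and $I_y\subsetneq I_v$ because $y$ is initial.

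Let $l_x$ be the first left endpoint after~$r_y$. By tidiness it lies in~$I_v$. So $v$ is the center of a claw with leaves $z,y,x$, which forces $x\in D$. The intervals of initial vertices are pairwise disjoint, so different vertices $y$ yield different vertices~$x$. Hence there are at most $|D|$ such vertices~$y$.
\end{proof}

\begin{lemma}\label{lem:delta}
Every $\J_i$ has at most $\delta=\min\{W,(h+1)N\}$ distinct segments.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:sum}(3), $|\J_i|\le W$. Let $\lambda_i$ be the number of distinct left endpoints of long segments of~$\J_i$. Rounding keeps equal left endpoints equal and leaves one-point segments unchanged. So $\lambda_i\le\lambda_{i-1}+1$ by Lemma~\ref{lem:ends}(3).

If $v_i$ is easy, then by Lemma~\ref{lem:ends}(4) no segment ends in $[l,r)$ after its step. The segments starting at $l$ are thus rounded to $[r,r]$, and $\lambda_i\le\lambda_{i-1}$. Hence $\lambda_i\le h$ for all $i$, and at most $h+1$ distinct segments end at each point of~$R_i$.
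\end{proof}

\section{Parameterized longest path on interval graphs}\label{sec:alg}

In this section we first implement the elimination and the recovery of the path (Section~\ref{sec:impl}). We then combine this with the first data reduction and the bounds of Section~\ref{sec:hard} (Section~\ref{sec:general}).

\subsection{The elimination algorithm}\label{sec:impl}

Algorithm~\ref{alg} makes two passes. The forward pass computes $\J_1,\dots,\J_n$. The backward pass turns an optimal route for the last state into an optimal route for the first. The algorithm needs neither $k$ nor a deletion set.

\begin{algorithm}[htb]
\caption{Computing a maximum-weight path of an interval graph}\label{alg}
\begin{algorithmic}[1]
\REQUIRE A weighted interval graph $G$ with an interval representation
\ENSURE A maximum-weight path of $G$
\STATE $\J_0\leftarrow\emptyset$
\FOR{$i=1$ to $n$}
  \IF{$v_i$ is easy}
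    \STATE compute $\J_i$ by Lemma~\ref{lem:ends}(4) and rounding
  \ELSE
    \STATE compute $\J_i$ by Theorem~\ref{thm:ggk}, Reduction Rule~\ref{rule:elim}, and rounding
  \ENDIF
\ENDFOR
\STATE $P\leftarrow(p)$, where $p\in R_n$ lies in the most segments of $\J_n$\label{line:point}
\FOR{$i=n$ down to $1$}
  \IF{$P$ hits $I_{v_i}$}
    \STATE move the points of $P$ in $I_{v_i}$ and insert the link $v_i$, as in the proof of Theorem~\ref{thm:elim}
  \ENDIF
\ENDFOR
\RETURN the path obtained from $P$ by Lemma~\ref{lem:route}
\end{algorithmic}
\end{algorithm}

For step~$i$ we write $[l,r]=I_{v_i}$, let $c,d,\phi,\beta$ refer to $\J_{i-1}$, and put
\[
S=\{0\}\cup\{s\in R_{i-1}:s<l\},\qquad T=\{t\in R_{i-1}:t>l\}\cup\{r\}.
\]
Note that $l\notin R_{i-1}$ and $\beta=\min T$. Moving a point $p\in[l,r]$ up to the next element of $T$ changes no value $c(s,p)$ or $d(s,p)$, and it increases no value $c(p,t)$. Consequently the minimum in~\eqref{eq:d} may be taken over $p\in T$. Likewise, if $q_1,\dots,q_g\in T$ in the second half of the proof of Theorem~\ref{thm:elim}, then $p_0,\dots,p_g$ may be chosen in~$T$. The algorithm always makes such a choice.

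\begin{theorem}\label{thm:correct}
Algorithm~\ref{alg} returns a maximum-weight path of~$G$.
\end{theorem}

\begin{proof}
The forward pass is correct by Lemma~\ref{lem:alive}(3). We show that, before iteration~$i$ of the backward pass, $P$ is an aligned optimal route for $(A_i,\J_i)$. For $i=n$ this follows from Lemma~\ref{lem:round}, because a route in $A_n=\emptyset$ is a single point.

Assume the statement for~$i$. By Lemma~\ref{lem:round}, $P$ is also optimal for the state before the rounding in step~$i$. Its points in $I_{v_i}$ belong to $R_i\cap[l,r]\subseteq T$. By the proof of Theorem~\ref{thm:elim}, iteration~$i$ produces an optimal route for $(A_{i-1},\J_{i-1})$. The points of this route lie in $R_{i-1}$ or are at least $r$, so it is aligned.

At the end $P$ is optimal for $(V,\emptyset)$, and Lemma~\ref{lem:route} applies.
\end{proof}

\begin{theorem}\label{thm:time}
Algorithm~\ref{alg} can be implemented to run in $O(n+h\delta\log\delta)$ time, where $\delta=\min\{W,(h+1)N\}$.
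\end{theorem}

\begin{proof}
Note that $h\le\delta$ and $N\le\delta$. We keep the current set $R_i$ on a stack, in increasing order. The entry for $b=r_u$ stores $u$, a counter for copies of $[b,b]$, and a linked list of \emph{records} for the other segments ending at~$b$. A record consists of a left endpoint and a multiplicity. Rounding is done lazily: a stored left endpoint $a$ stands for the smallest element of the current set $R_i$ that is at least~$a$. In step~$i$ we scan the stack from the top down to~$l$. This determines $\beta$, which we save, and tells us whether $v_i$ is hard.

\emph{Easy steps.} We pop all scanned entries and push~$r$. The counter of $r$ is $w(v_i)$ plus the sum of the popped counters, and its list is the concatenation of the popped lists. By Lemma~\ref{lem:ends}(4), the stack now represents~$\J_i$. Every right endpoint disappears at most once, so the easy steps take $O(n)$ time in total. They create no records. By Lemma~\ref{lem:delta} there are thus at most $\delta$ records at any time, and there are none before the first hard step.

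\emph{Hard steps.} We carry out the pending rounding by binary search, merge equal segments, and save a copy of~$\J_{i-1}$. All endpoints of $\J_{i-1}$ lie in $R_{i-1}$. So every row of $d$ equals the row of the nearest element of $S$ at or below it, and every column equals the column of the nearest element of $T$ at or above it. It therefore suffices to compute $d$ on $S\times T$. This is the min-plus product of the submatrices of $c$ on $S\times T$ and on $T\times T$.

In either submatrix, the core entry for consecutive rows $s<s'$ and consecutive columns $t<t'$ counts the segments $[a,b]$ with $s<a\le s'$ and $t\le b<t'$. So each core has at most $\delta$ entries. We build both condensed representations by sorting and prefix sums, and we apply Theorem~\ref{thm:ggk}. We save the first row of the product, which is~$\phi$.

The result of Reduction Rule~\ref{rule:elim} is now read off as follows.
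\begin{itemize}
\item The segments that end before $l$ are unchanged.
\item The core entry of the product for rows $s<s'$ and columns $t<t'$ is the multiplicity of $[s',t]$. This gives all segments that start before $l$ and end in $[l,r)$.
\item The last row of the product gives the numbers $\mu_b$, and $\mu_b\le\Delta(l,b)$ by Lemma~\ref{lem:ends}(2). For each $b\in T\setminus\{r\}$, the remaining segments ending at $b$ are therefore the $\mu_b$ shortest segments of $\J_{i-1}$ ending at $b$, counted with multiplicity.
\item The last columns of the product and of $c$ give $\Delta'(\cdot,r)$, and hence the segments ending at~$r$.
\end{itemize}
Finally we round, merge equal segments, and rebuild the stack. The whole step takes $O(\delta\log\delta)$ time.

Line~\ref{line:point} takes $O(n)$ time if $h=0$, since there are then no records. Otherwise a sweep takes $O(\delta\log\delta)$ time.

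\emph{The backward pass.} We store $P$ as a linked list. Before iteration~$i$, its points that are at most $r_{v_i}$ are also kept on a stack. The other points never change again. Testing whether $P$ hits $I_{v_i}$ takes constant time.

Suppose that $P$ hits an easy vertex~$v_i$. Then $R_i\cap[l,r]=\{r\}$, so all points of $P$ in $I_{v_i}$ equal~$r$. They stay in place and leave the stack for good. We may take $p_0=\beta$, because $c(q_0,\beta)+c(\beta,r)=c(q_0,l)=d(q_0,r)$. At least one point is popped and at most one is pushed. Hence the easy iterations take $O(n)$ time in total. The stack grows only in hard iterations, by at most one point each, so it never holds more than $h+1$ points.

Suppose that $P$ hits a hard vertex~$v_i$. We must find $p_g,\dots,p_1$, where $g\le h+1$. We keep the values $\phi(p)+c(p,t)$, for $p\in T$, in a balanced tree that supports range additions and range minima in $O(\log\delta)$ time. The point $t$ runs through $p_{g+1}\ge p_g\ge\dots\ge p_2$. When a segment $[a,b]$ ceases to satisfy $b<t$, we subtract its multiplicity from the values with $p<a$. Each $p_j$ is then found by one range-minimum query, and $p_0$ is found by one sweep over~$T$. This takes $O((\delta+h)\log\delta)=O(\delta\log\delta)$ time.

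The final conversion into a path takes $O(n)$ time by Lemma~\ref{lem:route}.
\end{proof}

\subsection{The general algorithm}\label{sec:general}

We are now ready to prove our main result.

\begin{theorem}\label{thm:main}
Let $G$ be an interval graph with $n$ vertices and $m$ edges, given with an interval representation whose endpoints are sorted. Let $k$ be the minimum size of a proper interval deletion set of~$G$. Then:
\begin{enumerate}
\item a proper interval deletion set $D$ with $|D|\le4k$ can be computed in $O(n+m)$ time~\cite{GMN};
\item given $D$, a longest path of $G$ can be computed in $O(n+k\min\{n,k^3\}\log k)$ time;
\item given $D$ and positive integer vertex weights, a maximum-weight path can be computed in $O(n+k^2\min\{n,k^2\}\log k)$ time;
\item without $D$, a longest path can be computed in $O(n+kn\log n)$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement is Theorem~1 of~\cite{GMN}.

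For the second and third statements, we compute $G^{\#}$, renumber its endpoints, and make its representation tidy. This takes $O(n)$ time, and $D$ is a proper interval deletion set of~$G^{\#}$. We then run Algorithm~\ref{alg} on~$G^{\#}$. By Theorems~\ref{thm:prune} and~\ref{thm:correct}, it returns a maximum-weight path of~$G$.

Theorem~\ref{thm:hard} gives $h\le28k$. If $k=0$, the running time is therefore $O(n)$. If $k\ge1$, then Theorem~\ref{thm:prune} and Lemma~\ref{lem:N} give $N=O(\min\{n,k^2\})$. Hence $\delta=O(k\min\{n,k^2\})$ and $\log\delta=O(\log k)$. For unit weights we also have $\delta\le W\le n$, so $\delta=O(\min\{n,k^3\})$. Both time bounds now follow from Theorem~\ref{thm:time}.

For the last statement, we only make the representation tidy and run Algorithm~\ref{alg} on~$G$. Theorem~\ref{thm:hard}, applied to a minimum deletion set, gives $h\le7k$, and $\delta\le n$.
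\end{proof}

Since $k\le n$ and $m\le n^2$, we obtain the following unparameterized bounds.

\begin{corollary}
In every $n$-vertex interval graph, a longest path can be computed in $O(n^2\log n)$ time, and a maximum-weight path can be computed in $O(n^3\log n)$ time.
\end{corollary}

\section{Outlook and Discussion}\label{sec:out}

In the case study of~\cite{GMN}, the parameterized algorithm and the best general algorithm were useful in different ranges of~$k$. Here one algorithm covers the whole range, and the parameter has a direct meaning in it: $7k$ bounds the number of vertices whose elimination needs a matrix product.

We conclude with three questions. First, we know of no quadratic lower bound for \textsc{Longest Path on Interval Graphs}. Our algorithm rebuilds the whole family of segments in every hard step. A data structure that touches only the segments that change might lead to a subquadratic algorithm. Second, it would be interesting to lower the additive term $k^4\log k$, which comes from our bound of $O(k^3)$ on the number of distinct segments. Third, our elimination relies on routes being monotone along a line. We do not know whether it extends to longest cycles, or to longest paths in cocomparability graphs.

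\end{document}
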